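\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
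\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[A converse of Abel's theorem]{A converse of Abel's theorem for cycles on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^3$ be a very general surface of degree $d$, and let $Y$ be any surface of degree at most $d-5$. We show that a $0$-cycle supported on $X\cap Y$ with vanishing infinitesimal invariant is cut out, up to rational equivalence on $X\cap Y$, by a $1$-cycle of $Y$. This proves Asakura's injectivity conjecture for these cycles, and so for all cycles supported on fewer than $(1-\frac3{d-1})\,p_g(X)$ points. We prove the analogous theorem in every dimension and codimension. Up to the middle codimension it holds on every nonsingular hypersurface.
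\end{abstract}

\maketitle

\section{Introduction}

On a curve, Hodge theory decides whether a divisor is principal. Mumford \cite{Mu} discovered that the classical invariants cannot do the same for $0$-cycles on a surface $X$ with $p_g>0$, because the Albanese kernel $T(X)$ is infinite-dimensional. The conjectures of Bloch \cite{Bl} and Beilinson predict that $T(X)$ is a group of $2$-extensions of mixed motives.

Asakura \cite{As} made this prediction concrete by spreading $X$ out over $\Qb$. Similar constructions are due to Green and Griffiths and to M.~Saito \cite{Sa1}. Asakura defined a category $\underline{\mathrm M}(\CC)$ of arithmetic Hodge structures and the \emph{second Albanese map}
\[
\rho^2_X:T(X)\lra \Ext^2_{\underline{\mathrm M}(\CC)}(\Q(0),H^2(X)(2)),
\]
which refines Mumford's infinitesimal invariant $\delta^2_X$. He conjectured that $\rho_X^2$ is injective, and more generally that his cycle map is injective on all Chow groups \cite[Conjectures 4.7 and 4.8]{As}. For $p_g=0$ this is Bloch's conjecture, a proof of which is announced in \cite{OAI}. For $p_g>0$ the invariants are mostly used to show that a cycle is not zero. The conjecture asks for the opposite step, namely to construct a rational equivalence when they vanish.

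\medskip

We carry out this step for cycles on a hypersurface whose support satisfies equations of lower degree. For surfaces the result is the following.

\begin{theorem}\label{surf}
Let $X\subset\PP^3$ be a very general surface of degree $d$, and let $Y\subset \PP^3$ be any surface of degree at most $d-5$. For a $0$-cycle $z$ of degree $0$ supported on $X\cap Y$, the following are equivalent:
\begin{enumerate}
\item $z=0$ in $\CH_0(X)$;
\item $\rho_X^2(z)=0$;
\item $\delta_X^2(z)=0$;
\item there is a $1$-cycle $\Gamma$ on $Y$ such that $z=\Gamma\cdot X$ in $\CH_0(X\cap Y)$.
\end{enumerate}
In particular, \textup{(1)}, \textup{(2)} and \textup{(3)} are equivalent for every $0$-cycle of degree $0$ whose support has fewer than
\[
\binom{d-2}{3}=\Bigl(1-\frac{3}{d-1}\Bigr)\,p_g(X)
\]
points.
\end{theorem}

The surface $Y$ is chosen after $X$. It may be singular, reducible or tangent to $X$. There is no bound on the multiplicities of $z$, or on the number of its points on $X\cap Y$.

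Theorem \ref{surf} is a special case of our main result. Let $h$ denote the hyperplane class.

\begin{theorem}\label{main}
Let $X\subset\PP^{n+1}$ be a nonsingular hypersurface of degree $d$, and let $2\le r\le n$. Let $Y\subset\PP^{n+1}$ be any complete intersection of $r-1$ or $r$ hypersurfaces, each of degree at most $e$. Let $z$ be a cycle of codimension $r$ on $X$, supported on $X\cap Y$. Assume one of the following.
\begin{itemize}
\item[(A)] $X$ is very general, $r=n$, $e\le d-2n-1$, and $\delta^n_X\bigl(z-\frac{\deg z}{d}h^n\bigr)=0$.
\item[(B)] $X$ is very general, $(n-r)d\ge 2r+2$, and $e\le d-1$.
\item[(C)] $2r\le n$, $e\le d-1$, and $z$ is homologous to a multiple of $h^r$.
\end{itemize}
Then there is a cycle $\Gamma$ of codimension $r$ on $\PP^{n+1}$, supported on $Y$, such that
\[
z=\Gamma\cdot X\quad\text{in }\CH_{n-r}(X\cap Y).
\]
In particular $z\in\Q\,h^r$ in $\CH^r(X)$. If $Y$ has codimension $r$, then $z=\Gamma\cdot X$ as cycles.
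\end{theorem}

In each case it follows that a cycle supported on $X\cap Y$ and killed by Asakura's cycle map is rationally equivalent to zero. For surfaces, the bound on $e$ in (A) is optimal (Example \ref{sharp}).

Case (B) proves, for these cycles, the conjectures of Griffiths and Harris \cite{GH} and of Nori \cite{No} that the Chow groups of positive-dimensional cycles are spanned by the powers of $h$. It covers, for example, every curve on a very general threefold of degree $d\ge6$ in $\PP^4$ that lies on some hypersurface of smaller degree. Case (C) needs no genericity, so it applies to hypersurfaces over $\Qb$. Its homological condition is automatic when $2r<n$, and it is then a case of the weak Lefschetz conjecture for Chow groups (see \cite{Pa}).

We do not obtain any of these conjectures for arbitrary cycles. The condition on the support is essential to the proof.

\medskip

Let us recall the earlier work. Voisin \cite{Vo1,Vo2} proved that distinct points of a very general hypersurface of degree $d\ge2n+3$ are not rationally equivalent. Chen, Lewis and Sheng \cite{CLS} settled the case $d=2n+2$; see also \cite{RY}. Fakhruddin \cite{Fa} proved the linear independence of any set of points whose size is below a bound linear in $d$. Asakura and S.~Saito showed that the infinitesimal invariant is injective on $0$-cycles in general position \cite[Theorem 4.3]{As}. Wu \cite{Wu}, and Huang, Kadets and Martin \cite{HKM}, showed that subvarieties of positive dimension and of degree at most a fixed multiple of $d$ are cut out by subvarieties of projective space when $d$ is large. Theorem \ref{main} applies to all supports of degree below a bound cubic in $d$ (Corollary \ref{length}).

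The proof has two parts. The first extends the absolute de Rham class of $z$, taken with supports in $X\cap Y$, to a class on $\PP^{n+1}$ with supports in $Y$. The obstruction is a closed form that vanishes on $X$ and has poles along $Y$. We raise its order of vanishing by one at the cost of one more pole, and repeat. Since $e<d$, the form eventually becomes zero. The second part uses the fact that $z$ is a divisor on $X\cap Y$, so that the Lefschetz theorem on $(1,1)$-classes turns the extended class into a cycle.

The vanishing theorem behind the first part is the one used by Green \cite{Gr}, Nori \cite{No} and Paranjape \cite{Pa}. The pole order filtration goes back to Griffiths and Deligne (see \cite{DD}), and the homotopy on logarithmic complexes is the one in \cite[\S2]{EV}.

\medskip

In \S2 we review cohomology with supports. In \S3 we prove the extension theorem for de Rham classes. In \S4 we deduce the theorems and their consequences.

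\subsection*{Notation and Conventions}
\begin{enumerate}
\item Cycles and Chow groups have coefficients in $\Q$. For a closed subset $N$ of a nonsingular variety $M$, we put $\CH^r_N(M)=\CH_{\dim M-r}(N)$.
\item A complex hypersurface is \emph{very general} if it has an equation whose coefficients are algebraically independent over $\Qb$.
\item $\MHS$ is the category of graded polarizable $\Q$-mixed Hodge structures, and $W_\bullet$ is the weight filtration.
\end{enumerate}

\section{Cohomology with supports}

\subsection{Absolute de Rham cohomology}\label{abs}
Let $k\subset\CC$ be an algebraically closed field and $K/k$ a finitely generated extension. For a nonsingular variety $M$ over $K$ we write $\Omega^p_M=\Omega^p_{M/k}$. These sheaves are locally free of finite rank. For $N\subset M$ closed, put
\[
H^i_N(M)=\HH^i_N(M,\Omega^\bullet_M).
\]
A \emph{model} of $(M,N)$ is a spread over a nonsingular $k$-variety $S$ with function field $K$. The group $H^i_N(M)$ is the inductive limit of the de Rham cohomology groups with supports of the models. Hence, if $N$ has pure codimension $c$, then $H^i_N(M)=0$ for $i<2c$, and the classes of the components of $N$ form a $k$-basis of $H^{2c}_N(M)$.

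Let $V\subset M$ be closed of pure codimension $c$. The local cohomology sheaves along $V$ of a locally free sheaf vanish in degrees less than $c$. Therefore $H^c_V(M,\Omega_M^p)$ is the group of global sections of an $\cO_M$-module, and
\[
\HH^{c+p}_V(M,\Omega_M^{\ge p})=\ker\bigl(d:H^c_V(M,\Omega_M^p)\to H^c_V(M,\Omega_M^{p+1})\bigr).
\]
An element $\xi$ of this kernel is called \emph{closed}. It has a class $[\xi]\in H^{c+p}_V(M)$.

Let $\nu:T\to V$ be a resolution of singularities. The trace of Grothendieck duality sends a form $\alpha\in H^0(T,\Omega^q_T)$ to an element
\begin{equation}\label{trace}
\nu_*\alpha\in H^c_V(M,\Omega_M^{c+q}).
\end{equation}
The trace is $\cO_M$-linear, commutes with $d$, and induces the Gysin map in de Rham cohomology (\cite[Ch.~II]{Ha}, \cite{EZ}). So if $\alpha$ is closed, then $\nu_*\alpha$ is closed and is killed by the ideal of $V$.

Taking $\alpha=1$ and extending linearly, we get the \emph{fundamental class} of a cycle $z$ of codimension $c$. We denote its image in $H^c(M,\Omega^c_M)$ by $\cl(z)$.

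\subsection{Mumford's infinitesimal invariants}\label{mum}
Let $X\subset\PP^{n+1}_\CC$ be a nonsingular hypersurface with $n\geq2$, and let $z$ be a $0$-cycle of degree $0$. Then $z$ lies in the $n$-th step of Asakura's filtration \cite[Remark 4.4]{As}. Its higher Abel--Jacobi invariant $\rho^n_X(z)$ determines
\[
\delta_X^n(z)\in\mathrm{Coker}\bigl(H^{n-1}(\Omega^1_{X/\CC})\otimes\Omega^{n-1}_{\CC/\Qb}\lra H^n(\cO_X)\otimes\Omega^n_{\CC/\Qb}\bigr).
\]
The natural map from this cokernel to $H^n(X,\Omega^n_{X/\Qb})$ sends $\delta^n_X(z)$ to $\cl(z)$; see \cite[\S\S3.2, 4.2]{As} and \cite[\S3]{LS}. Thus the hypothesis on $z$ in case (A) implies
\begin{equation}\label{hypA}
\cl(z)\in\Q\cdot\cl(h^n)\quad\text{in }H^n(X,\Omega^n_{X/\Qb}).
\end{equation}
This is the only form in which we use it.

\subsection{Divisors on singular varieties}
In this subsection varieties are quasi-projective over $\CC$, and cohomology is singular cohomology.

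Let $M$ be nonsingular and $N\subset M$ closed of pure codimension $r-1$. Elements of $\CH^r_N(M)$ are Weil divisor classes on $N$. By M.~Saito \cite[Theorem 0.3 and (1.1.3)]{Sa2}, the cycle map identifies this group with absolute Hodge cohomology with supports. So there is an exact sequence
\begin{multline}\label{div}
0\lra\Ext^1_\MHS\bigl(\Q,H^{2r-1}_N(M,\Q(r))\bigr)\lra\CH^r_N(M)\\
\lra\Hom_\MHS\bigl(\Q,H^{2r}_N(M,\Q(r))\bigr)\lra0 .
\end{multline}

We also need two facts from \cite[\S8.2]{De}. The group $H^i_N(M,\Q)$ has weights at least $i$. If $\overline T$ is a nonsingular compactification of a resolution of $N$, then $W_{2r-1}H^{2r-1}_N(M,\Q)$ is the Gysin image of $H^1(\overline T,\Q)$.

\begin{lemma}\label{hodge}
Let $\cP$ be nonsingular and $\cX\subset\cP$ a nonsingular divisor. Let $\cY\subset\cP$ be closed of pure codimension $r-1$, with no component in $\cX$. Put $\cC=\cX\cap\cY$, and let $\overline T$ be a nonsingular compactification of a resolution of $\cC$. Let $z\in\CH^r_\cC(\cX)$. Suppose that the image of the restriction map
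\[
H^\bullet_\cY(\cP,\CC)\lra H^\bullet_\cC(\cX,\CC)
\]
contains the class of $z$ and the Gysin images of the holomorphic $1$-forms on $\overline T$. Then $z=\Gamma\cdot\cX$ for some $\Gamma\in\CH^r_\cY(\cP)$.
\end{lemma}

\begin{proof}
Moving divisors on the normalization of $\cY$ shows that $\CH^r_\cY(\cP)$ is generated by cycles meeting $\cX$ properly. The class of such a cycle restricts to the class of its intersection with $\cX$. Hence restriction maps the sequence \eqref{div} for $(\cP,\cY)$ to the one for $(\cX,\cC)$.

By strictness, the class of $z$ is in the image of the polarizable pure Hodge structure $W_{2r}H^{2r}_\cY(\cP,\Q)$. By semisimplicity it is the image of a Hodge class, and by \eqref{div} this is the class of a cycle on $\cY$. After subtracting the restriction of that cycle, we may assume that $z$ lies in the $\Ext^1$ term.

For $H\in\MHS$, the group $\Ext^1_\MHS(\Q,H)$ is functorially a quotient of $W_{-1}H_\CC$ \cite[\S2.5]{As}. It therefore suffices to show that restriction is surjective on $W_{2r-1}H^{2r-1}$. The image of restriction is stable under complex conjugation, so it contains the Gysin image of all of $H^1(\overline T,\CC)$. We conclude by strictness.
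\end{proof}

\section{Extension of de Rham classes}

Throughout this section we are in one of the cases (A), (B), (C) of Theorem \ref{main}. Let $s\in\{r-1,r\}$ be the codimension of $Y$.

In case (C) we put $k=K=\CC$. In cases (A) and (B) we put $k=\Qb$, and choose a finitely generated extension $K\subset\CC$ over which the equations of $X$ and $Y$ and the components of $z$ are defined. In case (A) we enlarge $K$ so that \eqref{hypA} holds over $K$.

We regard $P=\PP^{n+1}$, $X=\{F=0\}$ and $Y$ as schemes over $K$, with differentials taken over $k$. In all cases $1\le e<d$. In cases (A) and (B) we also have
\begin{equation}\label{ineq}
(n-r)d+(d-e)\ge 2r+1,\qquad\text{and hence}\qquad (n-r+1)d\ge2r+2 .
\end{equation}

\subsection{Logarithmic forms}\label{log}
Put $\cL^p=\Omega^p_P(\log X)$, and let $\cT$ be the dual of $\cL^1$.

\begin{lemma}\label{van}
Let $1\le i\le n$ and $v\in\mathbf Z$. Then $H^i(P,\cL^p(-v))=0$ in each of the following cases:
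\begin{enumerate}
\item $p+i\le n$;
\item we are in case \textup{(A)} or \textup{(B)}, and $v+(n-i)d\ge p+i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent sheaf of $P$ over $k$ is the quotient of
\[
\cE=\cO(1)^{\oplus(n+2)}\oplus(\cO\otimes_K\mathrm{Der}_kK)
\]
by the Euler field. Applying a vector field to $F$ gives a map $\cE\to\cO(d)$, which is surjective because $X$ is nonsingular. The Euler field goes to $d\cdot F$, so the kernel is isomorphic to $\cT$. We get exact sequences
\[
0\lra\wedge^p\cT\lra\wedge^p\cE\lra(\wedge^{p-1}\cT)(d)\lra0 ,
\]
in which $\wedge^p\cE$ is a sum of line bundles.

Put $t=n+1-i$ and $u=v-n-2$, so that $1\le t\le n$. By Serre duality we must show that $H^t((\wedge^p\cT)(u))=0$. If $p<t$, the sequences identify this group with $H^{t-p}(\cO(u+pd))=0$. This proves (1). If $p\ge t$, they identify it with
\begin{equation}\label{h1}
H^1\bigl((\wedge^{p-t+1}\cT)(u+(t-1)d)\bigr).
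\end{equation}

In cases (A) and (B) the coefficients of $F$ are algebraically independent over $k$. So every form of degree $d$ over $K$ equals $\partial F$ for some $\partial\in\mathrm{Der}_kK$. Hence $H^1(\cT)=0$, and the sequence for $p=1$ shows that $\cT$ is $1$-regular. Then $\wedge^{p-t+1}\cT$ is $(p-t+1)$-regular \cite[\S1.8]{La}. Thus \eqref{h1} vanishes when $u+(t-1)d\ge p-t$, which is the inequality in (2).
\end{proof}

For $j\ge1$ consider the subcomplex
\[
\cA_j^\bullet=\cL^\bullet(-jX)\subset\cL^\bullet .
\]
The complex $\cA_1^\bullet$ is the kernel of $\Omega_P^\bullet\to\Omega^\bullet_X$.

Cover $P$ by affine open sets $U_\mu$ carrying sections $\theta_\mu$ of $\cT$, chosen as follows. If $U_\mu$ meets $X$, then $\theta_\mu=f\,\partial/\partial f$, where $f$ is an equation of $X$ that belongs to a system of local coordinates over $k$. Otherwise $\theta_\mu=0$. Let $\iota_\mu$ be contraction with $\theta_\mu$.

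The Lie derivative $d\iota_\mu+\iota_\mu d$ acts on $\cA^\bullet_j/\cA^\bullet_{j+1}$ as multiplication by $j$. So the inclusions $\cA^\bullet_{j+1}\subset\cA^\bullet_j$ are quasi-isomorphisms, and on $U_\mu$ we have a map of complexes
\[
\Phi_\mu=1-\tfrac1j(d\iota_\mu+\iota_\mu d):\cA_j^\bullet\lra\cA_{j+1}^\bullet .
\]
It is a differential operator of order one.

Along $X$, each $\theta_\mu$ is the residue map $\cL^1|_X\to\cO_X$. Therefore $(\theta_\mu-\theta_\nu)$ is a cocycle with values in $\cT(-X)$. Contraction with it gives $\cO$-linear maps $\iota_{\mu\nu}:\cA_j^p\to\cA_{j+1}^{p-1}$, and
\begin{equation}\label{homotopy}
\Phi_\mu-\Phi_\nu=-\tfrac1j(d\iota_{\mu\nu}+\iota_{\mu\nu}d).
\end{equation}

\begin{lemma}\label{global}
Let $j\geq1$.
\begin{enumerate}
\item In cases \textup{(A)} and \textup{(B)}, $H^i(\cA_j^p)=0$ if $1\le i\le r$ and $p+i\le2r+1$. In case \textup{(B)}, also $H^{r+1}(\cA_1^r)=0$.
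\item In case \textup{(C)}, $\HH^N(\cA_1^\bullet)=0$ for $N\le2r$, and the map $\HH^N(\cA_j^{\ge t})\to\HH^N(\cA_1^\bullet)$ is injective for all $t$ and all $N\le 2r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $jd+(n-i)d\ge2r+2$ by \eqref{ineq}, so Lemma \ref{van}(2) applies. The last assertion of (1) follows in the same way from $(n-r)d\ge2r+2$.

In case (C) we have $H^i(\cA_j^p)=0$ for $p+i\le n$, by the logarithmic Akizuki--Nakano theorem \cite[\S6]{EV}. So $\cA_j^\bullet$ and $\cA_j^\bullet/\cA_j^{\ge t}$ have no hypercohomology in degrees at most $n$. Since $2r\le n$ and $\cA_j^\bullet\subset\cA_1^\bullet$ is a quasi-isomorphism, (2) follows.
\end{proof}

\subsection{Poles along $Y$}
Let $I=(g_1,\dots,g_s)$ be the ideal sheaf of $Y$. Let $\cH=\cH^s_Y(\cO_P)$ be the local cohomology sheaf. For $a\geq0$ let
\[
\cH_a=\mathcal{E}xt^s(\cO/I^{a+1},\cO)\subset\cH
\]
be the subsheaf of sections killed by $I^{a+1}$. When $s=1$ we have $\cH_a=\cO((a+1)Y)/\cO$.

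Let $\cG$ be locally free. Its only nonzero local cohomology sheaf along $Y$ is $\cH^s_Y(\cG)=\cG\otimes\cH$. So a differential operator $\cG\to\cG'$ induces a map $\cG\otimes\cH\to\cG'\otimes\cH$. If the operator has order one, this map sends $\cG\otimes\cH_a$ into $\cG'\otimes\cH_{a+1}$, by the Leibniz rule. Also
\[
H^q(\cG\otimes\cH_a)=\Ext^{q+s}(\cO/I^{a+1},\cG),
\]
and forgetting supports gives a map
\[
\epsilon:H^q(\cG\otimes\cH_a)\lra H^{q+s}(\cG).
\]

The ideal $(y_1,\dots,y_s)^{a+1}$ of a polynomial ring has a multigraded linear resolution. Substituting the regular sequence $g_1,\dots,g_s$ for the variables, we get a resolution
\begin{equation}\label{res}
0\lra\cF_s\lra\cdots\lra\cF_1\lra\cF_0=\cO\lra\cO/I^{a+1}\lra0 .
\end{equation}
Here $\cF_\ell$ is a sum of line bundles $\cO(-w)$ with $w\le(a+\ell)e$.

\begin{lemma}\label{inj}
The map $\epsilon:H^q(\cA_j^p\otimes\cH_a)\to H^{q+s}(\cA_j^p)$ is injective if
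\[
q\ge1,\qquad q+s\le r+1,\qquad p+q+s\le 2r+1,\qquad a+q+s\le r+j .
\]
\end{lemma}

\begin{proof}
By \eqref{res}, it suffices to show that $H^i(\cL^p(-v))=0$ for
\[
1\le\ell\le s,\qquad i=q+s-\ell,\qquad v\ge jd-(a+\ell)e .
\]
We have $1\le i\le r$ and $p+i\le 2r$. In case (C) we apply Lemma \ref{van}(1). In the other cases $j-q-s\ge a-r$, so by \eqref{ineq}
\[
v+(n-i)d\ge(n-r)d+(a+\ell)(d-e)\ge2r+1 ,
\]
and we apply Lemma \ref{van}(2).
\end{proof}

\subsection{The extension theorem}
We do not yet assume that $X$ meets $Y$ properly.

\begin{prop}\label{ext}
Let $V\subset X\cap Y$ be closed of pure codimension $c$ in $X$, and let $p\le r$. Let $\xi\in H^c_V(X,\Omega_X^p)$ be closed and killed by $I$. Assume either that $c<r$, or that $c=p=r$ and $\xi$ is the fundamental class of $z$. Then the class of $\xi$ lies in the image of
\[
H^{c+p}_Y(P)\lra H^{c+p}_{X\cap Y}(X).
\]
\end{prop}

\begin{proof}
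Put $q=c+1-s$ and $m=p+q$. Since $V\subset Y$ has codimension $c+1$ in $P$, we have $q\ge0$. Note that $m+s=c+p+1\le2r+1$.

The coboundary $\partial\xi\in H_V^{c+1}(P,\cA_1^p)$ is closed and killed by $I$. We must show that its class
\[
o\in\HH_Y^{m+s}(P,\cA_1^\bullet)=\HH^m(P,\cA_1^\bullet\otimes\cH)
\]
is zero.

A class $\kappa\in\HH^m(\cA_j^{\ge t}\otimes\cH)$ has a \emph{leading term} in $H^{m-t}(\cA^t_j\otimes\cH)$. Let $\lambda(\kappa)$ be the image of the leading term in $H^{m+s-t}(\cA_j^t)$. We shall use the following fact:
\begin{equation}\label{star}
\text{if $\kappa$ maps to $o$ and $1\le m+s-t\le r$, then $\lambda(\kappa)=0$.}
\end{equation}
In cases (A) and (B), $\lambda(\kappa)$ lies in a group that vanishes by Lemma \ref{global}(1). In case (C), the image of $o$ in $\HH^{m+s}(\cA_1^\bullet)$ is zero. This holds by Lemma \ref{global}(2) if $c<r$, and because the cohomology class of $z$ extends to $P$ if $c=r$. The injectivity in Lemma \ref{global}(2) then shows that $\kappa$ has zero image in $\HH^{m+s}(\cA_j^{\ge t})$. This proves \eqref{star}.

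\smallskip
\emph{Step 1: bounding the poles.}
Let $\cK^\bullet\subset\cA_1^{\ge p}\otimes\cH$ be the subcomplex with
\[
\cK^{p+b}=\cA_1^{p+b}\otimes\cH_b\qquad(b\ge0).
\]
For $\cG$ locally free, the complex of sheaves $R\underline\Gamma_V\cG$ lies in degrees at least $c+1=q+s$. Hence the group
\[
H^i_V(\cG\otimes\cH_b)=\Ext^{i+s}(\cO/I^{b+1},R\underline\Gamma_V\cG)
\]
is zero for $i<q$. For $i=q$ it is the subgroup of $H_V^{c+1}(\cG)$ killed by $I^{b+1}$. It follows that
\[
\partial\xi\in\ker\bigl(H^q_V(\cK^p)\to H^q_V(\cK^{p+1})\bigr)=\HH^m_V(\cK^\bullet).
\]
Forgetting the support $V$, we obtain a class $\kappa\in\HH^m(\cK^\bullet)$ that maps to $o$.

\smallskip
\emph{Step 2: reduction to a global section.}
We show by induction on $b$, for $0\le b\le q$, that $\kappa$ lifts to a class $\kappa_b\in\HH^m(\cK^{\ge p+b})$. Put $\kappa_0=\kappa$.

Let $b<q$. The obstruction to lifting $\kappa_b$ one step further is its leading term in $H^{q-b}(\cA_1^{p+b}\otimes\cH_b)$. Lemma \ref{inj} applies to this group, so it suffices to show that $\lambda(\kappa_b)=0$ in $H^{c+1-b}(\cA_1^{p+b})$.

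This follows from \eqref{star} unless $c=r$ and $b=0$. In that case $\lambda(\kappa_0)\in H^{r+1}(\cA_1^r)$ is the coboundary of $\cl(z)$. It is zero in cases (A) and (C), because $\cl(z)$ extends to $P$. It is zero in case (B) by Lemma \ref{global}(1).

Taking $b=q$, we find that $o$ is represented by a closed global section $\tau_1$ of $\cA_1^m\otimes\cH_q$.

\smallskip
\emph{Step 3: raising the order of vanishing.}
We show that for every $j\ge1$, the class $o$ is represented by a closed section
\[
\tau_j\in H^0(\cA_j^m\otimes\cH_{q+j-1}).
\]
Suppose that $\tau=\tau_j$ is given, and put $a=q+j-1$. The cocycle $(\iota_{\mu\nu}\tau)$ defines a class
\[
\gamma\in H^1(\cA_{j+1}^{m-1}\otimes\cH_a).
\]
It is the product of $\tau$ with the class of $(\theta_\mu-\theta_\nu)$ in $H^1(\cT(-X))$. So $\epsilon(\gamma)$ is, up to sign, the product of the latter class with $\epsilon(\tau)\in H^s(\cA_j^m)$. By \eqref{star} with $t=m$, we have $\epsilon(\tau)=0$. Since
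\[
a+1+s=c+j+1\le r+(j+1),
\]
Lemma \ref{inj} applies and gives $\gamma=0$.

Write $\iota_{\mu\nu}\tau=\eta_\mu-\eta_\nu$, where $\eta_\mu$ is a section of $\cA_{j+1}^{m-1}\otimes\cH_a$ on $U_\mu$. By \eqref{homotopy} and $d\tau=0$, the sections
\[
\Phi_\mu\tau+\tfrac1j\,d\eta_\mu
\]
agree on the overlaps. They define a closed global section $\tau_{j+1}$ of $\cA_{j+1}^m\otimes\cH_{a+1}$.

In $\cA_j^{m-1}\otimes\cH$, the sections $\iota_\mu\tau-\eta_\mu$ also agree on the overlaps, and define a global section $\sigma$. The image of $\tau_{j+1}$ in $\cA_j^m\otimes\cH$ is $\tau-\frac1j\,d\sigma$. Hence $\tau_{j+1}$ represents $o$.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{res}, the group $H^0(\cA_j^m\otimes\cH_{q+j-1})$ is zero as soon as $H^i(\cL^m(-v))=0$ for all $i$ and $v$ with
\[
0\le i\le s,\qquad v\ge jd-(q+j-1+s)e .
\]
Since $e<d$, this lower bound on $v$ tends to infinity with $j$. Since $s<\dim P$, these groups vanish for $v\gg0$, by Serre duality and Serre vanishing. Thus $\tau_j=0$ for $j\gg0$, and $o=0$.
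\end{proof}

\begin{cor}\label{proper}
No irreducible component of $Y$ is contained in $X$.
\end{cor}

\begin{proof}
Such a component $V$ would have codimension $s-1<r$ in $X$. By Proposition \ref{ext}, its class would come from $H^{2s-2}_Y(P)=0$. But the class of $V$ in the de Rham cohomology of $X$ over $K$ is nonzero, since $V$ has positive degree.
\end{proof}

\section{Algebraic cycles on hypersurfaces}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of \S3 and put $C=X\cap Y$. By Corollary \ref{proper}, $C$ has pure codimension $s$ in $X$. By Proposition \ref{ext}, the class of $z$ in $H^{2r}_C(X)$ extends to $H^{2r}_Y(P)$.

Suppose first that $s=r$. By \S\ref{abs}, these two groups have as bases the components of $C$ and of $Y$, and restriction is intersection with $X$. So the equation $z=\Gamma\cdot X$ has a solution with coefficients in $k$. It is a linear system over $\Q$, so it has a rational solution.

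Suppose now that $s=r-1$. Choose models $\cX,\cY\subset\cP=\PP^{n+1}\times S$ such that $\cC=\cX\cap\cY$ is equidimensional and each of its components dominates $S$. Spread $z$ to a cycle on $\cC$. Let $\overline T$ be a nonsingular compactification over $k$ of a resolution of $\cC$.

Every $\alpha\in H^0(\overline T,\Omega^1_{\overline T/k})$ is closed. Restricting it to the generic fibre and applying \eqref{trace}, we get a closed element of $H^{r-1}_C(X,\Omega_X^r)$ killed by $I$. By Proposition \ref{ext} with $c=r-1$ and $p=r$, its class extends to $H^{2r-1}_Y(P)$.

The space of these forms is finite-dimensional, and we may keep the same $\overline T$ when we shrink $S$. So after shrinking $S$, all these extensions and the extension of the class of $z$ exist on the models.

Extend scalars from $k$ to $\CC$ and compare de Rham with singular cohomology. Lemma \ref{hodge} gives a cycle $\Gamma$ on $\cY\otimes_k\CC$ with $z=\Gamma\cdot\cX$ in the Chow group of $\cC\otimes_k\CC$. The cycle $\Gamma$ and this rational equivalence are defined over a finitely generated $k$-algebra. Specializing at a general $k$-point of that algebra, we may assume that they are defined over $k$. Finally we restrict to the generic point of $S$ and extend scalars along $K\subset\CC$.

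In both cases $z\in\Q\,h^r$ in $\CH^r(X)$, because $\CH^r(\PP^{n+1})=\Q\,h^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold by the definitions. The implication (3)$\Rightarrow$(4) is case (A) with $n=2$. In (4) the cycle $\Gamma$ has degree $0$, so it is rationally equivalent to zero in $\PP^3$, and (1) follows.

The space of forms of degree $d-5$ on $\PP^3$ has dimension $\binom{d-2}3$. So any smaller number of points lies on a surface of that degree.
\end{proof}

\subsection{Cycles with support of bounded degree}
The degree of the support of a cycle is the sum of the degrees of its components, without multiplicities.

\begin{cor}\label{length}
Let $X$, $r$, $e$ and $z$ satisfy \textup{(A)}, \textup{(B)} or \textup{(C)}, with no assumption that $z$ is supported on a given $Y$. Put $t=n-r$, and let $D$ be the degree of the support of $z$.
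\begin{enumerate}
\item If $D\binom{e+t}{t}<\binom{e+t+3}{t+3}$, then $z\in\Q\,h^r$ in $\CH^r(X)$.
\item If $D\binom{e+t}{t}<\binom{e+t+2}{t+2}$, then $z=\Gamma\cdot X$ as cycles, for some cycle $\Gamma$ on $\PP^{n+1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The support imposes at most $D\binom{e+t}t$ conditions on forms of degree $e$ \cite{Ch}. Let $B$ be the common zero set of the forms of degree $e$ vanishing on the support. It imposes the same conditions.

A variety of dimension $b$ imposes at least $\binom{e+b}b$ conditions, as one sees by a finite projection to $\PP^b$. Hence $B$ has codimension at least $r-1$ in (1), and at least $r$ in (2). That number of general forms of degree $e$ vanishing on $B$ defines a complete intersection $Y$ containing the support, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
Let $X\subset\PP^{n+1}$ be very general of degree $d\ge2n+2$. Then the infinitesimal invariant decides rational equivalence for all $0$-cycles supported on fewer than $\binom{d-2n+2}3$ points.

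Among fewer than $\binom{d-2n+1}2$ points, the relations in $\CH_0(X)$ are exactly the cycles $\Gamma\cdot X$ with $\Gamma$ a $1$-cycle of degree $0$ in $\PP^{n+1}$.

For two points $x\ne y$, take for $Y$ the line through them. The cycle $x-y$ is not a multiple of $Y\cdot X$, so $x$ and $y$ are not rationally equivalent. This gives another proof of the theorem of \cite{CLS}.
\end{example}

\begin{example}
Let $X\subset\PP^{n+1}$ be very general, with $n\ge3$ and $d\ge2n$. By case (B), every curve on $X$ of degree less than $(d+1)(d+2)(d+3)/24$ is rationally equivalent to a rational multiple of a plane section.
\end{example}

\subsection{The bound on the degree}

\begin{example}\label{sharp}
Case (A) of Theorem \ref{main} fails for $n=2$ and $e=d-4$. A very general surface $X$ of degree $d\ge6$ contains no line, and classically it has a line $L$ with contact of order $5$. The cycle $z=L\cdot X$ has class $h^2$, so it satisfies the condition on $\delta_X^2$.

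The support $Z$ of $z$ consists of at most $d-4$ collinear points, so its ideal sheaf is generated by forms of degree $d-4$. Two general such forms define a nonsingular irreducible curve $Y$, transversal to $X$ along $Z$. The cycle $Y\cdot X$ has degree $d(d-4)^2$ and has multiplicity one at each point of $Z$. So it is not supported on $Z$, and $z$ is not a multiple of it.
\end{example}

For larger degrees one must therefore allow $\Gamma$ to leave $Y$. The first case that our method does not reach is that of canonical curves.

\begin{problem}
Let $X\subset\PP^3$ be very general of degree $d\geq5$, and let $z$ be a $0$-cycle of degree $0$ supported on a canonical curve of $X$. Does $\delta^2_X(z)=0$ imply that $z=0$ in $\CH_0(X)$?
\end{problem}

\end{document}
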